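\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A short proof of the space-time divergence lemma on Riemannian manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\X}{\mathfrak{X}_\tau}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\muq}{{\overline\mu}}
\newcommand{\nablaq}{\overline{\nabla}}
\newcommand{\dM}{{\partial M}}
\newcommand{\Lg}{\hat L^{(\gamma)}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
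\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\begin{document}

\maketitle

\begin{abstract}
The quantitative divergence lemma of Eberle and Lörler writes a mean-zero function on space-time as $\partial_th-Lg$, where $L$ generates a reflected diffusion on a locally convex Riemannian manifold and $h$ and $g$ vanish at the initial and final times. It is the main step in their proof that Langevin dynamics and randomised Hamiltonian Monte Carlo are optimal lifts. We prove the lemma by one explicit construction, without case distinctions: on the $n$-th spectral band of $L$, the function is averaged over $n$ equal time intervals and multiplied by a fixed bump on each of them. The estimates then follow from the Poincaré inequality on an interval and the usual Reilly inequality. The argument does not need a discrete spectrum and improves all constants. For non-negative curvature, the constants are within factors $3$ and $12$ of the best possible ones.
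\end{abstract}

\section{Introduction}

Markov processes driven by degenerate noise can reach equilibrium much faster than their reversible counterparts, but their Dirichlet forms do not detect this. Albritton, Armstrong, Mourrat and Novack \cite{AAMN} showed that coercivity is restored by integrating over a time interval. Cao, Lu and Wang \cite{CLW} made this approach quantitative and found rates of the correct order for Langevin dynamics on $\R^d$. Its technical core is a divergence equation on space-time with Dirichlet conditions in time. Eberle and Lörler \cite[Theorem 5]{EL} solved this equation with explicit constants on Riemannian manifolds with locally convex boundary. The purpose of this paper is to give a short and elementary proof of their theorem.

\medskip
We first recall what the theorem is used for. The relaxation time $t_\rel(P)$ of a Markov semigroup is the first time at which its operator norm on mean-zero square-integrable functions is at most $e^{-1}$. If $(\hat P_t)$ is a second-order lift of a reversible diffusion with semigroup $(P_t)$, then $t_\rel(\hat P)\geq\frac{1}{2\sqrt2}\sqrt{t_\rel(P)}$, see \cite{ELlifts}. The lift is said to be \emph{$C$-optimal} if
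\begin{equation}\label{eq:Copt}
    t_\rel(\hat P)\ \leq\ \frac{C}{2\sqrt2}\sqrt{t_\rel(P)}\,.
\end{equation}
To prove \eqref{eq:Copt} for lifts of an overdamped Langevin diffusion with generator $\frac12L$, one tests the Kolmogorov equation on a time interval $[0,T]$ against a function built from a solution of
\begin{equation}\label{eq:div}
    f\ =\ \partial_th-Lg\,,\qquad h=g=0\quad\text{for }t\in\{0,T\}\,.
\end{equation}
The rate of convergence is governed by two constants $c_0(T)$ and $c_1(T)$, which bound the field $(-h,\nabla g)$ and its first derivatives in terms of $f$.

The proof in \cite{EL} starts from the Neumann problem for $\partial_t^2+L$. This gives the required boundary values only if $f$ is orthogonal to all space-time harmonic functions. The harmonic functions are then divided into four classes, according to parity and frequency, and estimated separately.

We do not solve any elliptic problem on space-time. Let $E_n$ be the spectral projection of $\sqrt{-L}$ for the $n$-th interval of length $\pi/T$, and let $Q_n$ replace a function of time by its averages over $n$ equal subintervals of $[0,T]$. Our solution of \eqref{eq:div} is
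\begin{equation}\label{eq:formula}
    w=\sum_{n=1}^\infty\Big(1-\cos\frac{2\pi nt}{T}\Big)Q_nE_nf\,,\qquad h=\int_0^t(f-w)\diff s\,,\qquad g=(-L)^{-1}w\,.
\end{equation}
Checking this takes about a page.

\medskip
Section \ref{sec:setting} fixes the setting and states the one geometric inequality that is needed. Section \ref{sec:divergence} contains the divergence lemma, a comparison with earlier work, and the proof. In Section \ref{sec:lifts}, we deduce the resulting bounds on relaxation times. The geometric inequality is classical, and a proof is included in Appendix \ref{sec:appendix}.

\section{Preliminaries and the Reilly inequality}\label{sec:setting}

Throughout, $M$ is a complete connected Riemannian manifold with smooth, possibly empty, boundary $\dM$ and outward unit normal $N$. We fix a probability measure $\mu=e^{-U}\nu_M$, where $\nu_M$ is the volume measure and $U\in C^2(M)$. For $k\in\{1,2\}$, the space $H^{k,2}(\mu)$ consists of the functions whose weak covariant derivatives of order at most $k$ are in $L^2(\mu)$. Tensors are measured in the Frobenius norm. By the Meyers--Serrin argument, functions that are smooth up to the boundary are dense in $H^{k,2}(\mu)$. A subscript $0$ on an $L^2$-space indicates the subspace of functions with mean zero.

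\begin{assu}\label{ass:U}
There are constants $\rho\geq0$ and $m>0$ such that the following hold.
\begin{enumerate}[(i)]
    \item \textbf{Local convexity.} $\langle\nabla_\xi N,\xi\rangle\geq0$ for all $\xi\in\T\dM$.
    \item \textbf{Lower curvature bound.} $(\Ric+\nabla^2U)(\xi,\xi)\geq-\rho|\xi|^2$ for all $\xi\in\T M$.
    \item \textbf{Poincaré inequality.} $m\norm{u}_{L^2(\mu)}^2\leq\norm{\nabla u}_{L^2(\mu)}^2$ for all $u\in H^{1,2}(\mu)\cap L_0^2(\mu)$.
\end{enumerate}
\end{assu}

These are the geometric hypotheses of \cite{EL}, where (i) is expressed through the second fundamental form. The further hypothesis of discrete spectrum made there will not be used.

Let $(L,\dom(L))$ be the self-adjoint operator on $L^2(\mu)$ associated to the Dirichlet integral on $H^{1,2}(\mu)$, so that
\begin{equation}\label{eq:defL}
    (-Lu,\varphi)_{L^2(\mu)}=(\nabla u,\nabla\varphi)_{L^2(\mu)}\qquad\text{for all }u\in\dom(L),\ \varphi\in H^{1,2}(\mu)\,.
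\end{equation}
It extends $\Delta-\langle\nabla U,\nabla\rangle$ from the smooth compactly supported functions with Neumann boundary conditions. Hence it is the operator of \cite{EL}, which is introduced there as the unique self-adjoint extension. By (iii), we have $-L\geq m$ on $L_0^2(\mu)$, and we write $G$ for the inverse of $-L$ on this space.

Conditions (i) and (ii) enter only through the following consequence of Reilly's formula \cite{Reilly,MaDu}. It is also used in \cite{EL}, and we prove it in Appendix \ref{sec:appendix}.

\begin{lemm}[Reilly inequality]\label{lem:reilly}
Under Assumption \ref{ass:U}, every $u\in\dom(L)$ belongs to $H^{2,2}(\mu)$ and satisfies
\begin{equation*}
    \norm{\nabla^2u}_{L^2(\mu)}^2\ \leq\ \norm{Lu}_{L^2(\mu)}^2+\rho\norm{\nabla u}_{L^2(\mu)}^2\,.
\end{equation*}
\end{lemm}

\section{The space-time divergence lemma}\label{sec:divergence}

Fix $T\in(0,\infty)$, let $\lambda$ be Lebesgue measure on $[0,T]$, and put $\muq=\lambda\otimes\mu$ and $\nablaq=(\partial_t,\nabla)$. We denote by $H^{k,2}_\DC(\muq)$ the closure in $H^{k,2}(\muq)$ of the smooth elements that vanish on $\{0,T\}\times M$. Functions on $[0,T]\times M$ are also viewed as functions of time with values in $L^2(\mu)$. For a Hilbert space $V$, the space $H_0^k(0,T;V)$ is the closed span of the products $\varphi(t)u$ with $\varphi\in C_{\mathrm c}^\infty(0,T)$ and $u\in V$. Therefore
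\begin{equation}\label{eq:inclusion}
    H_0^k\big(0,T;H^{k,2}(\mu)\big)\ \subseteq\ H^{k,2}_\DC(\muq)\,.
\end{equation}
In this section, $\norm{\cdot}$ without a subscript is the norm of $L^2(\muq)$.

\begin{theo}[Quantitative divergence lemma]\label{thm:divergence}
Let Assumption \ref{ass:U} hold and let $T\in(0,\infty)$. For every $f\in L_0^2(\muq)$, there are $h\in H^{1,2}_\DC(\muq)$ and $g\in H^{2,2}_\DC(\muq)$, with $g(t,\cdot)\in\dom(L)$ for almost every $t$, such that $f=\partial_th-Lg$ and
\begin{align}
    \norm{h}^2+\norm{\nabla g}^2\ &\leq\ c_0(T)\,\norm{f}^2\,,\label{eq:bound0}\\
    \norm{\nablaq h}^2+\norm{\nablaq\nabla g}^2\ &\leq\ c_1(T)\,\norm{f}^2\,,\label{eq:bound1}
\end{align}
where
\begin{equation*}
    c_0(T)=\frac32\Big(\frac{T^2}{\pi^2}+\frac1m\Big)\qquad\text{and}\qquad c_1(T)=\frac92+2\Big(1+\frac{\pi}{T\sqrt m}\Big)^2+\frac{3\rho}{2m}\,.
\end{equation*}
\end{theo}

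Note that $c_1(T)\leq\frac{17}{2}+\frac{4\pi^2}{mT^2}+\frac{3\rho}{2m}$. Thus the theorem contains \cite[Theorem 5]{EL}, which makes the same assertion, for discrete spectrum, with the larger constants
\begin{equation*}
    2T^2+\frac{43}{m}\qquad\text{and}\qquad290+\frac{991}{mT^2}+43\max\Big(\frac1m,\frac{T^2}{\pi^2}\Big)\rho\,.
\end{equation*}

\begin{rema}[Related works]
The splitting into harmonic and non-harmonic right-hand sides goes back to \cite[Lemma 2.6]{CLW} and was refined in \cite{EL}. The lemma of \cite{EL} has been carried over to Dirichlet forms \cite{EGHLM} and to an abstract Hilbert space setting \cite{LiLu}. The recent discrete-time version of Dubail \cite{Dubail} again treats the non-harmonic case and the low and high harmonic modes separately. Lehec \cite{Lehec} gave a different proof on $\R^d$, by comparing operators built from $L$, the Dirichlet Laplacian in time and the time average. His estimates lead to an additional term of order $mT^2$ in $c_1(T)$. The use of spectral calculus to dispense with a discrete spectrum is due to Brigati and Stoltz \cite{BS} and Lehec. Ye, Wang and Zhang \cite{YWZ} solve \eqref{eq:div} for a single eigenfunction and large $T$, with bounds adapted to the asymptotic variance.

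Subtracting a bump with the same integral and then integrating is the one-dimensional case of Bogovskii's construction \cite{Bog}. Time integration and a correction by $\cos(2\pi t/T)$ also occur in the treatment of the low harmonic modes in \cite{EL}. The new point here is to do this on a partition whose mesh depends on the spatial frequency. The same step then handles every right-hand side.
\end{rema}

The idea of the proof is as follows. Suppose that $f$ has spatial frequency about $\omega$, and write $w=-Lg$. The function $w$ must vanish at both ends of $[0,T]$ and have the same time integral as $f$. Moreover, \eqref{eq:bound1} asks that $\omega h$ and $\omega^{-1}\partial_tw$ be bounded by $f$. The first bound holds if $f$ and $w$ have equal integrals on consecutive intervals of length about $1/\omega$. The second holds if $w$ varies on this time scale only. One bump on each interval achieves both.

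\begin{proof}[Proof of Theorem \ref{thm:divergence}]
Put $\omega_n=n\pi/T$ and $q=1+\frac{\pi}{T\sqrt m}$. Let $V_1$ be the spectral subspace of $\sqrt{-L}$ for $[0,\omega_1]$, and for $n\geq2$, let $V_n$ be the one for $(\omega_{n-1},\omega_n]$. Then $L^2(\mu)=\bigoplus_{n\geq1}V_n$, and the constants lie in $V_1$. A spectral value $\alpha$ of $\sqrt{-L}$ on $V_n\cap L_0^2(\mu)$ satisfies $\alpha\geq\sqrt m$, and hence $\omega_n\leq\alpha+\pi/T\leq q\alpha$. Since $\norm{\nabla u}_{L^2(\mu)}=\norm{\sqrt{-L}\,u}_{L^2(\mu)}$, the spectral theorem gives, with norms in $L^2(\mu)$,
\begin{align}
    \norm{\nabla u}&\leq\omega_n\norm{u}&&\text{for }u\in V_n\,,\label{eq:band1}\\
    \norm{\nabla Gu}&\leq\min\Big(\frac{1}{\sqrt m},\frac{q}{\omega_n}\Big)\norm{u}\,,\quad\norm{Gu}\leq\frac{q^2}{\omega_n^2}\norm{u}&&\text{for }u\in V_n\cap L_0^2(\mu)\,.\label{eq:band2}
\end{align}

\emph{Step 1: A single band.} Suppose that $f\in L_0^2(\muq)$ takes its values in $V_n$. Divide $[0,T]$ into $n$ intervals of length $\pi/\omega_n$, and let $\bar f$ be the step function that equals the time average of $f$ on each of them. The values of $\bar f$ lie in $V_n\cap L_0^2(\mu)$. For $n\geq2$, this is because $V_n$ is orthogonal to the constants, and for $n=1$, it is the hypothesis $\int f\diff\muq=0$. We can therefore define
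\begin{equation*}
    w(t)=(1-\cos2\omega_nt)\,\bar f(t)\,,\qquad h(t)=\int_0^t(f-w)\diff s\,,\qquad g(t)=Gw(t)\,,
\end{equation*}
and then $\partial_th-Lg=f$.

The factor $1-\cos2\omega_nt$ has average $1$ on each interval, so $h$ vanishes at all partition points. The factor and its derivative also vanish at these points, so $w\in H_0^2(0,T;V_n)$. Thus $h\in H_0^1(0,T;V_n)$ and $g\in H_0^2(0,T;V_n)$. By Lemma \ref{lem:reilly}, $V_n$ embeds continuously into $H^{2,2}(\mu)$, and \eqref{eq:inclusion} gives $h\in H^{1,2}_\DC(\muq)$ and $g\in H^{2,2}_\DC(\muq)$.

Since $\bar f$ is constant on each period of the cosine,
\begin{equation}\label{eq:w}
    \norm{w}^2=\tfrac32\norm{\bar f}^2\,,\qquad\norm{\partial_tw}^2=2\omega_n^2\norm{\bar f}^2\,,\qquad\norm{\partial_t^2w}^2=8\omega_n^4\norm{\bar f}^2\,.
\end{equation}
Furthermore, $\partial_th=(f-\bar f)+\bar f\cos2\omega_nt$ and $\norm{f-\bar f}^2+\norm{\bar f}^2=\norm{f}^2$. By the Cauchy--Schwarz inequality,
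\begin{equation}\label{eq:dth}
    \norm{\partial_th}^2\ \leq\ \Big(\norm{f-\bar f}+\tfrac{1}{\sqrt2}\norm{\bar f}\Big)^2\ \leq\ \tfrac32\norm{f}^2\,.
\end{equation}
The Poincaré inequality with Dirichlet conditions on intervals of length $\pi/\omega_n$ reads $\omega_n\norm{h}\leq\norm{\partial_th}$. Together with \eqref{eq:band1}, it yields
\begin{equation}\label{eq:h}
    \norm{h}^2\leq\frac{3T^2}{2\pi^2}\norm{f}^2\,,\qquad\norm{\nabla h}^2\leq\frac32\norm{f}^2\,.
\end{equation}
Finally, \eqref{eq:band2} and \eqref{eq:w} yield
\begin{equation}\label{eq:g}
\begin{aligned}
    \norm{\nabla g}^2&\leq\frac{3}{2m}\norm{f}^2\,,&\qquad\norm{Lg}^2&\leq\frac32\norm{f}^2\,,\\
    \norm{\partial_t\nabla g}^2&\leq2q^2\norm{f}^2\,,&\qquad\norm{\partial_t^2g}^2&\leq8q^4\norm{f}^2\,.
\end{aligned}
\end{equation}

\emph{Step 2: Summation.} For general $f\in L_0^2(\muq)$, let $f_n$ be its projection onto $L^2(0,T;V_n)$. Each $f_n$ has mean zero, since the constants lie in $V_1$. Let $h_n$ and $g_n$ be given by Step 1. Distinct bands are orthogonal and invariant under $\sqrt{-L}$, so all the squared norms in \eqref{eq:dth}--\eqref{eq:g} are additive over $n$. These bounds therefore hold for finite sums of the triples $(f_n,h_n,g_n)$.

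By Lemma \ref{lem:reilly}, and by the Poincaré inequality applied to $g$ and $\partial_tg$, the left-hand sides of these bounds control the $H^{1,2}(\muq)$-norm of $h$ and the $H^{2,2}(\muq)$-norm of $g$. Hence $h=\sum_nh_n$ converges in $H^{1,2}_\DC(\muq)$, and $g=\sum_ng_n$ converges in $H^{2,2}_\DC(\muq)$ and in $L^2(0,T;\dom(L))$. The limits satisfy $f=\partial_th-Lg$ and \eqref{eq:dth}--\eqref{eq:g}. This gives \eqref{eq:bound0}. By Lemma \ref{lem:reilly}, the left-hand side of \eqref{eq:bound1} is at most
\begin{equation*}
    \norm{\partial_th}^2+\norm{\nabla h}^2+\norm{\partial_t\nabla g}^2+\norm{Lg}^2+\rho\norm{\nabla g}^2\ \leq\ \Big(\frac92+2q^2+\frac{3\rho}{2m}\Big)\norm{f}^2\,.\qedhere
\end{equation*}
\end{proof}

\begin{rema}[Sharpness]
If $m$ is the spectral gap of $-L$, then any constants for which Theorem \ref{thm:divergence} holds satisfy
\begin{equation*}
    c_0(T)\geq\max\Big(\frac{T^2}{\pi^2},\frac1m\Big)\qquad\text{and}\qquad c_1(T)\geq\max\Big(1,\frac{12}{mT^2}\Big)\,.
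\end{equation*}
Indeed, for $f=\cos(\pi t/T)$, integrating \eqref{eq:div} over $M$ shows that $\int h\diff\mu=\frac T\pi\sin(\pi t/T)$. Jensen's inequality then gives the first entry of each maximum.

Next, let $f$ be constant in time and equal to a unit vector $e$ in the spectral subspace of $-L$ for $[m,m+\varepsilon]$. Then $\psi(t)=(\nabla g(t),\nabla e)_{L^2(\mu)}$ vanishes at $0$ and $T$, and $\int_0^T(\frac T2-t)\dot\psi\diff t=\int_0^T\psi\diff t=T=\norm{f}^2$. By the Cauchy--Schwarz inequality,
\begin{equation*}
    (m+\varepsilon)\norm{\nabla g}^2\geq\int_0^T\psi^2\diff t\geq T\,,\qquad(m+\varepsilon)\norm{\partial_t\nabla g}^2\geq\int_0^T\dot\psi^2\diff t\geq\frac{12}{T}\,,
\end{equation*}
and $\varepsilon\to0$ gives the second entries. So for every $T$, our $c_0(T)$ is optimal up to a factor $3$. If $\rho=0$, our $c_1(T)$ is optimal up to a factor $12$.
\end{rema}

\section{Optimal lifts on Riemannian manifolds with boundary}\label{sec:lifts}

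We now derive the bounds on relaxation times in \cite[Section 4]{EL} with the new constants. The argument is the one of \cite{CLW,ELlifts}, in the form along trajectories introduced in \cite{EGHLM}, and we claim no novelty for it. Relaxation bounds of this order can also be obtained without a divergence lemma, by a modified $L^2$-norm \cite{FLL,DFZ} or through singular value gaps \cite{ELrel}. Those methods bypass \eqref{eq:div} rather than solve it.

\subsection{Lifts based on Hamiltonian dynamics}

Let $\hat\mu$ be the measure on $\T M$ under which $x$ has law $\mu$ and, given $x$, the velocity $v$ is a standard Gaussian vector in $\T_xM$. Let $\Pi$ be the average over $v$. Functions on $M$ are identified with functions on $\T M$ that do not depend on $v$. Randomised Hamiltonian Monte Carlo (RHMC) and Langevin dynamics with parameter $\gamma>0$ have the generators
\begin{equation*}
    \Lg=\hat L+\gamma S\,,\qquad\hat L=\langle v,\nabla_x\rangle-\langle\nabla U,\nabla_v\rangle\,,
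\end{equation*}
with $S=\Pi-I$ and $S=\Delta_v-\langle v,\nabla_v\rangle$, respectively, and with specular reflection at $\dM$. Both are lifts of the diffusion generated by $\frac12L$, see \cite[Section 4.1]{EL}.

Let $\X$ be the space of smooth, compactly supported vector fields on $M$ that are tangent to $\dM$, and write $\divg_\mu Y=\divg Y-\langle\nabla U,Y\rangle$. For $a\in C_{\mathrm c}^\infty(M)$ and $Y\in\X$, the function $\Phi=a+\langle v,Y\rangle$ is invariant under specular reflection. It satisfies $S\Phi=-\langle v,Y\rangle$ for both choices of $S$, and
\begin{equation}\label{eq:LPhi}
    \hat L\Phi=\divg_\mu Y+\langle v,\nabla a\rangle+\big(\langle v,(\nabla Y)v\rangle-\divg Y\big)\,.
\end{equation}
For fixed $x$, the three terms are orthogonal with respect to the Gaussian measure. The second moment of the last one is twice the squared norm of the symmetric part of $\nabla Y$.

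We do not revisit the construction of the reflected processes. Instead, we state as a hypothesis the two properties that are used. They express the antisymmetry of $\hat L$ under specular reflection, the symmetry of $S$, and the bound $-S\geq I-\Pi$, on which \cite{EL} relies as well.

\begin{assu}\label{ass:P}
The operator $\Lg$ generates a strongly continuous contraction semigroup $(\hat P_t)_{t\geq0}$ on $L^2(\hat\mu)$ that leaves $L_0^2(\hat\mu)$ invariant. For all $u\in\dom(\Lg)$ and all $\Phi=a+\langle v,Y\rangle$ as above,
\begin{align}
    (\Lg u,u)_{L^2(\hat\mu)}&\leq-\gamma\norm{u-\Pi u}_{L^2(\hat\mu)}^2\,,\label{eq:dissipation}\\
    (\Lg u,\Phi)_{L^2(\hat\mu)}&=-\big(u,\hat L\Phi+\gamma\langle v,Y\rangle\big)_{L^2(\hat\mu)}\,.\label{eq:weak}
\end{align}
\end{assu}

By \eqref{eq:LPhi} and Remark \ref{rem:approx} below, \eqref{eq:weak} extends to $a\in H^{1,2}(\mu)$ and $Y=\nabla b$ with $b\in\dom(L)$.

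\subsection{Exponential decay and optimality}

\begin{theo}[Exponential decay]\label{thm:decay}
Let Assumptions \ref{ass:U} and \ref{ass:P} hold, let $T>0$, and put $\nu=\gamma/K$ with $K=1+2\gamma^2c_0(T)+4c_1(T)$. Then for all $u\in L_0^2(\hat\mu)$ and $t\geq0$,
\begin{equation*}
    \frac1T\int_t^{t+T}\norm{\hat P_su}_{L^2(\hat\mu)}^2\diff s\ \leq\ e^{-2\nu t}\norm{u}_{L^2(\hat\mu)}^2\,.
\end{equation*}
In particular, $t_\rel(\hat P)\leq T+1/\nu$.
\end{theo}

\begin{proof}
By density, we may take $u\in\dom(\Lg)$. Norms and inner products without a subscript now refer to $L^2(\lambda\otimes\hat\mu)$. Let $F(t)=\hat P_tu$, apply Theorem \ref{thm:divergence} to $f=\Pi F$, and set $\Phi=h+\langle v,\nabla g\rangle$. This function vanishes at times $0$ and $T$. Integrating by parts in time and using \eqref{eq:weak} and \eqref{eq:LPhi}, we find
\begin{equation*}
    0=\big(F,\partial_t\Phi-\hat L\Phi-\gamma\langle v,\nabla g\rangle\big)=(F,f+R)\,,
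\end{equation*}
where
\begin{equation*}
    R=\langle v,\partial_t\nabla g-\nabla h-\gamma\nabla g\rangle-\big(\nabla^2g(v,v)-\Delta g\big)\,.
\end{equation*}
We have $\Pi R=0$, and by \eqref{eq:bound0} and \eqref{eq:bound1},
\begin{equation*}
    \norm{R}^2=\norm{\partial_t\nabla g-\nabla h-\gamma\nabla g}^2+2\norm{\nabla^2g}^2\leq(K-1)\norm{f}^2\,.
\end{equation*}
Thus $\norm{f}^2=-(F-\Pi F,R)$ implies $\norm{f}^2\leq(K-1)\norm{F-\Pi F}^2$, that is,
\begin{equation*}
    \norm{F}^2\ \leq\ K\norm{F-\Pi F}^2\,.
\end{equation*}
Apply this with $\hat P_tu$ in place of $u$. By \eqref{eq:dissipation}, the function $J(t)=\int_t^{t+T}\norm{\hat P_su}_{L^2(\hat\mu)}^2\diff s$ then satisfies $J'\leq-2\nu J$. Both claims follow, because $s\mapsto\norm{\hat P_su}_{L^2(\hat\mu)}$ is non-increasing.
\end{proof}

\begin{coro}[$C$-optimality of RHMC and Langevin dynamics]\label{cor:optimal}
Under Assumptions \ref{ass:U} and \ref{ass:P},
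\begin{equation}\label{eq:trel}
    t_\rel(\hat P)\ \leq\ \frac{\pi}{\sqrt m}+\frac6m\Big(\gamma+\frac{9m+\rho}{\gamma}\Big)\,.
\end{equation}
If $m$ is the spectral gap of $-L$ and $\rho\leq cm$, then the lift is $C$-optimal with
\begin{align*}
    C&=2\big(37\sqrt{1+c/9}+\pi\big)&&\text{if }1\leq\gamma^2/(9m+\rho)\leq7/5\,,\\
    C&=(120+12c)A+2\pi&&\text{if }1/A\leq\gamma/\sqrt m\leq A\,.
\end{align*}
\end{coro}

\begin{proof}
For $T=\pi/\sqrt m$, we have $c_0(T)=\frac3m$ and $c_1(T)=\frac{25}{2}+\frac{3\rho}{2m}$. Hence $K\leq6(\gamma^2+9m+\rho)/m$, which proves \eqref{eq:trel}. The diffusion generated by $\frac12L$ has relaxation time $2/m$, so \eqref{eq:Copt} amounts to $t_\rel(\hat P)\leq C/(2\sqrt m)$. It remains to insert the bounds on $\gamma$ into \eqref{eq:trel}.
\end{proof}

The first range contains the value of $\gamma$ chosen in \cite[Section 4.3]{EL}. The constant $37$ replaces the values $887$ for RHMC and $1773$ for Langevin dynamics obtained there.

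\appendix

\section{Appendix: Proof of the Reilly inequality}\label{sec:appendix}

We use the classical integral formula for vector fields \cite{Yano}, which can be localised with Lipschitz cutoffs.

\begin{proof}[Proof of Lemma \ref{lem:reilly}]
Let $Y\in\X$. Commuting covariant derivatives gives
\begin{equation*}
    \divg(\nabla_YY)=\tr\big((\nabla Y)^2\big)+\langle Y,\nabla\divg Y\rangle+\Ric(Y,Y)\,,
\end{equation*}
and therefore
\begin{equation*}
    \divg_\mu\big(\nabla_YY-(\divg_\mu Y)Y\big)=\tr\big((\nabla Y)^2\big)+(\Ric+\nabla^2U)(Y,Y)-(\divg_\mu Y)^2\,.
\end{equation*}
Since $Y$ is tangent to $\dM$, the field on the left has normal component $\langle\nabla_YY,N\rangle=-\langle Y,\nabla_YN\rangle\leq0$. The divergence theorem and the curvature bound give
\begin{equation}\label{eq:yano}
    \int_M\tr\big((\nabla Y)^2\big)\diff\mu\ \leq\ \norm{\divg_\mu Y}_{L^2(\mu)}^2+\rho\norm{Y}_{L^2(\mu)}^2\,.
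\end{equation}

Every compactly supported $H^{1,2}$-field with vanishing normal trace is an $H^{1,2}$-limit of fields in $\X$ supported in a fixed compact set. To see this, use a partition of unity and, near $\dM$, orthonormal frames whose last vector extends $N$. The last component then has trace zero and can be approximated by smooth functions that vanish near $\dM$. So \eqref{eq:yano} holds for all such fields.

Now let $u\in\dom(L)$. Testing \eqref{eq:defL} with $e^U\varphi$ for $\varphi\in C_{\mathrm c}^\infty(M)$ shows that $u$ is a weak solution of the Neumann problem $\Delta u=Lu+\langle\nabla U,\nabla u\rangle$. The right-hand side is locally square-integrable. By elliptic regularity \cite[Section 5.7]{Taylor}, such a solution is locally in $H^{2,2}$ up to the boundary, and its normal derivative has trace zero.

Fix $x_0\in M$ and let $\chi_k=\min\big(1,\max(0,2-d(x_0,\cdot)/k)\big)$. These functions increase to $1$, satisfy $|\nabla\chi_k|\leq1/k$, and have compact support by completeness. We apply \eqref{eq:yano} to $Y=\chi_k\nabla u$. Here
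\begin{align*}
    \tr\big((\nabla Y)^2\big)&=\chi_k^2|\nabla^2u|^2+2\chi_k\nabla^2u(\nabla\chi_k,\nabla u)+\langle\nabla\chi_k,\nabla u\rangle^2\\
    &\geq\big(1-\tfrac1k\big)\chi_k^2|\nabla^2u|^2-\tfrac1k|\nabla u|^2\,,
\end{align*}
while $\divg_\mu Y=\chi_kLu+\langle\nabla\chi_k,\nabla u\rangle$ converges to $Lu$ in $L^2(\mu)$. The lemma follows by monotone convergence as $k\to\infty$.
\end{proof}

\begin{rema}[Approximation]\label{rem:approx}
The same cutoffs and local approximations show that $C_{\mathrm c}^\infty(M)$ is dense in $H^{1,2}(\mu)$. Since $\dom(L)\subseteq H^{2,2}(\mu)$, they also provide, for every $b\in\dom(L)$, fields $Y_k\in\X$ with $Y_k\to\nabla b$, $\nabla Y_k\to\nabla^2b$ and $\divg_\mu Y_k\to Lb$ in $L^2(\mu)$.
\end{rema}

\end{document}
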